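\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{question}{Question}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Hd}[1]{H_{\disc}^{#1}}
\newcommand{\Hc}[1]{H_{\cont}^{#1}}
\newcommand{\hd}[1]{H^{\disc}_{#1}}
\newcommand{\hc}[1]{H^{\cont}_{#1}}
\newcommand{\cond}[1]{\textup{(H$_{#1}$)}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[Discrete Cohomology and Growth of Pro-$p$ Groups]
{The Discrete Cohomology of a Pro-$p$ Group and the Growth of its Open Normal Subgroups}
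\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mislin asked when the continuous mod $p$ cohomology of a pro-$p$ group agrees
with its cohomology as an abstract group. We prove that agreement in degrees up
to $n$ forces the open normal subgroups of index $m$ to be generated by
$O(m^{1/n}\log m)$ elements, and that the exponent $1/n$ is optimal. We deduce
that, for a soluble pro-$p$ group, the two theories agree in all degrees if and
only if the group has finite rank. The growth bound also holds for the regular
$p$-covers of any complex of finite type which is $\Z/p$-good in the sense of
Bousfield and Kan.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $P$ be a pro-$p$ group. Its cohomology with coefficients in the trivial
module $\F_p$ can be computed from the continuous cochains or from all cochains.
Following Fern\'andez-Alcober, Kazachkov, Remeslennikov and Symonds \cite{fkrs},
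we denote the resulting groups by $\Hc{q}(P)$ and $\Hd{q}(P)$, and the
corresponding homology groups by $\hc{q}(P)$ and $\hd{q}(P)$. Forgetting that a
cochain is continuous defines the \emph{comparison maps}
$\varphi^q:\Hc{q}(P)\to\Hd{q}(P)$. The starting point of \cite{fkrs} is a
question of G.~Mislin.

\begin{question}
\label{mislin}
For which pro-$p$ groups, and in which degrees, is $\varphi^q$ an isomorphism?
\end{question}

In degree $1$, the answer is the class of finitely generated groups. Mislin
showed that all the comparison maps are isomorphisms if $P$ is poly-$\Z_p$ by
finite \cite[Theorem 2.10]{fkrs}, and we know of no other group for which this
has been proved. There are further positive results in degree $2$, for $p$-adic
Chevalley groups \cite{sury,klopsch} and for pro-$p$ completions of finitely
presented metabelian groups \cite{im16}.

In the negative direction, $\varphi^2$ is not surjective when $P$ is finitely
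generated but not finitely presented \cite[Theorem A]{fkrs}. For a non-abelian
free pro-$p$ group $F$ of finite rank, Bousfield \cite{bous} proved that one of
$\hd{2}(F)$ and $\hd{3}(F)$ is uncountable. Ivanov and Mikhailov \cite{im18}
showed that $\hd{2}(F)$ is uncountable, by a computation in a metabelian
quotient of $F$. Recently Ionin, Ivanov, Kuzminskiy and Mikhailov
\cite[Theorem C]{iikm} proved that $\hd{q}(F)=0$ for $q\ge 3$.

Our main theorem is an obstruction which applies to every pro-$p$ group, and
which becomes stronger with the degree. We write $d(U)$ for the minimum number
of topological generators of $U$, and $M_P$ for the coinvariants of a $P$-module
$M$. For an open subgroup $U$ of $P$ we put
\[
\ell(U)=1+\log_p|P:U|.
\]

\begin{thmA}
Let $P$ be a pro-$p$ group and let $n\ge 1$. Suppose that $\varphi^q$ is an
isomorphism for all $q\le n$. Then there is a constant $C$ such that
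\[
\dim\big((U/\Phi(U))^{\otimes n}\big)_P\le C\,\ell(U)^n
\qquad\text{and}\qquad
d(U)\le C\,|P:U|^{1/n}\,\ell(U)
\]
for every open normal subgroup $U$ of $P$. For every $p$ and $n$, the exponent
$1/n$ is best possible.
\end{thmA}

Thus agreement in all degrees implies that $d(U)\le|P:U|^{o(1)}$. This should be
compared with the theorem of Lubotzky and Mann that $P$ is $p$-adic analytic, or
equivalently of finite rank, if and only if $d(U)$ is bounded \cite{ddms}. The
next two theorems close the gap between these conditions for several classes of
groups.

\begin{thmB}
Let $P$ be a pro-$p$ group.
\begin{enumerate}
\item
Suppose that $\varphi^q$ is an isomorphism for $q\le k+1$. If $K$ is a closed
normal subgroup such that $P/K$ is $p$-adic analytic of dimension $k$, then $K$
is finitely generated.
\item
If $\varphi^q$ is an isomorphism for all $q$, then every virtually soluble
continuous quotient of $P$ has finite rank.
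\item
If $P$ is virtually soluble, then $\varphi^q$ is an isomorphism for all $q$ if
and only if $P$ is poly-$\Z_p$ by finite.
\end{enumerate}
\end{thmB}

The bound $k+1$ in (i) cannot be lowered. Part (iii) says that Mislin's examples
are the only soluble ones. Agreement in all degrees forces every $\Hc{q}(P)$ to
be finite, and Kropholler has asked whether this alone implies finite rank for a
soluble pro-$p$ group \cite[Open Question 6.12.1]{rz}. Corob Cook \cite{cook}
has answered the torsion-free case of that question, so the torsion-free case of
(iii) also follows from his work. Parts (i) and (ii) do not follow from
finiteness of the continuous cohomology, as free pro-$p$ groups show.

Let $I$ be the augmentation ideal of $\F_p[[P]]$. The \emph{Hilbert series} of a
finitely generated pro-$p$ group $P$ is
$H(t)=\sum_{k\ge0}\dim(I^k/I^{k+1})\,t^k$.

\begin{thmC}
Let $P$ be a pro-$p$ group for which $\varphi^q$ is an isomorphism for all $q$.
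Then $P$ is $p$-adic analytic in each of the following cases:
\begin{enumerate}
\item
The Hilbert series of $P$ is a rational function.
\item
$P$ has finite cohomological dimension, and there is a constant $\kappa>0$ such
that $\dim\Hc{q}(U)\le\kappa\, d(U)^{\kappa}$ for all $q\ge1$ and all open
normal subgroups $U$.
\end{enumerate}
\end{thmC}

Case (i) occurs whenever $\F_p$ has a finite free resolution over the graded
algebra $\bigoplus I^k/I^{k+1}$. Case (ii) includes the Poincar\'e duality groups
of dimension $3$, and the groups of finite cohomological dimension whose open
subgroups have cohomology rings generated in degree $1$.

The necessary conditions in these theorems are derived from the mere
countability of the discrete homology groups. So a finitely generated group that
violates one of them has uncountable discrete homology in the relevant range of
degrees. For instance, the case $n=2$ of Theorem A gives a new proof of the
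theorem of Ivanov and Mikhailov. The argument works equally well for spaces.
Recall that a space is \emph{$\Z/p$-good} if the map to its Bousfield--Kan
$\Z/p$-completion is an isomorphism on mod $p$ homology \cite{bk}.

\begin{thmD}
Let $Y$ be a connected $\Z/p$-good CW complex with finitely many cells in each
dimension. Then
\[
\dim H_1(Y',\F_p)\le m^{o(1)}
\]
as $Y'$ runs over the connected regular covers of $Y$ of $p$-power degree $m$.
Moreover, the conclusions of Theorem B \textup{(i)} and \textup{(ii)} and of
Theorem C hold for the pro-$p$ completion of $\pi_1(Y)$.
\end{thmD}

These results do not settle Question \ref{mislin} in full. We do not know
whether the two theories agree in all degrees for the non-soluble $p$-adic
analytic groups, which is a $p$-adic analogue of Milnor's conjecture
\cite{milnor}. Also, Theorem A says nothing about groups with $d(U)=O(\ell(U))$,
such as the congruence subgroups of $\mathrm{SL}_3(\F_p[[t]])$. We have been
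unable to answer the following.

\begin{question}
Is the bound on $\dim\Hc{q}(U)$ in Theorem C (ii) superfluous?
\end{question}

The idea of the proof of Theorem A is as follows. If the discrete homology is
countable, the bar complex can be contracted by a Borel homotopy, up to
countably many exceptional chains. On a set of positive Haar measure, the
simplex with vertices $g_0,\ldots,g_n$ is then homologous, by one fixed formula,
to a sum of $n+1$ chains, the $i$-th of which does not depend on $g_i$. The
formula involves a bounded number of group elements, so we can fix all of them
modulo $U$ and lose only a bounded power of $|P:U|$ in measure. The set that
remains contains many paths along which one vertex moves at a time. These paths
define substitutes for the partial derivatives with respect to the $g_i$, and
their Jacobian determinant annihilates the $n+1$ chains. Hence it annihilates
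the simplex too, and this makes $((U/\Phi(U))^{\otimes n})_P$ small.

We carry this out in Section \ref{secA}. Theorem B is proved in Section
\ref{secB}, and Theorems C and D in Section \ref{secC}. Section \ref{examples}
contains the examples which show that our bounds are sharp.

\section{Measurable homotopies and proof of Theorem A}
\label{secA}

All chains, homology groups and tensor products are taken over $\F_p$. For an
abstract group $H$, we write $C_*(H)$ for the unnormalised bar complex, with
basis elements $[h_1|\cdots|h_q]$.

We begin with a condition that covers groups and spaces at once. Let $G_\bullet$
be a simplicial pro-$p$ group in which every $G_q$ is finitely generated. Let
$X_q$ be the quotient of $G_q^{q+1}$ by diagonal left translation. The face map
$d_i:X_q\to X_{q-1}$ deletes the entry $g_i$ of $(g_0,\ldots,g_q)$ and applies
the $i$-th face map of $G_\bullet$ to the other entries. Thus $X$ is the diagonal
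of the levelwise nerve of $G_\bullet$. It is a model for the classifying space of
the abstract simplicial group $G_\bullet$. The sets $X_q$ are also compact
metrisable spaces, and the face maps are continuous.

\begin{dfn}
A pro-$p$ group $P$ satisfies \cond{n} if $P\cong\pi_0(G_\bullet)$ for some
$G_\bullet$ as above such that the homology groups $H_q(X)$ of the simplicial set
$X$ are countable for all $q\le n$.
\end{dfn}

Such a group is finitely generated, and it satisfies \cond{j} for all $j\le n$.

\begin{lem}
\label{sources}
A pro-$p$ group $P$ satisfies \cond{n}, for a given $n\ge1$, in each of the
following cases:
\begin{enumerate}
\item
$P$ is finitely generated and $\hd{q}(P)$ is countable for $q\le n$.
\item
$\varphi^q$ is surjective for $q\le n$.
\item
$P$ is the pro-$p$ completion of $\pi_1(Y)$, with $Y$ as in Theorem D.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), take the constant simplicial group $P$. In case (ii), $P$ is finitely
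generated because $\varphi^1$ is surjective \cite[Section 1]{fkrs}. Hence
$\Hc{q}(P)$ is countable, and so is $\Hd{q}(P)$ for $q\le n$. The latter is the
dual of $\hd{q}(P)$, so $\hd{q}(P)$ is finite and (i) applies.

In case (iii), replace $Y$ by a reduced simplicial set with finitely many
simplices in each degree. Its Kan loop group is free of finite rank in each
degree. Let $G_\bullet$ be the degreewise pro-$p$ completion of this loop group.
Then $\pi_0(G_\bullet)\cong P$, and the classifying space of $G_\bullet$ is the
$\Z/p$-completion of $Y$ \cite[Chapter IV, Section 4]{bk}. Since $Y$ is good,
$H_q(X)\cong H_q(Y)$ is finite for all $q$.
\end{proof}

For the rest of this section, $P$ satisfies \cond{n} with $n\ge1$, and
$G_\bullet$ and $X$ are as in the definition. Put $C_q=\F_p[X_q]$. We say that a
map $z:X_j\to C_q$ is \emph{Borel} if $X_j$ has a countable Borel partition, on
each member of which $z$ is a finite sum $z_1+\cdots+z_r$ of Borel maps with
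values in $X_q$. As the coefficients lie in $\F_p$, linear combinations of Borel
maps are Borel.

\begin{lem}
\label{borel}
There are linear maps $h:C_q\to C_{q+1}$, for $0\le q\le n$, such that the
restriction of $h$ to $X_q$ is Borel and the map
\[
e(\sigma)=\sigma-\partial h\sigma-h\partial\sigma
\]
is constant on each member of a countable Borel partition of $X_q$.
\end{lem}

\begin{proof}
Let $E_q$ be a complement to the boundaries in the space of $q$-cycles. It is
countable for $q\le n$. We construct $h$ by induction on $q$, with the additional
property that $e(C_q)\subseteq E_q$. In degree $-1$ we put $h=0$.

For $\sigma\in X_q$, let $z(\sigma)=\sigma-h\partial\sigma$. The map $z$ is
Borel. The chain $\partial z(\sigma)=e(\partial\sigma)$ is a boundary lying in
$E_{q-1}$, so it is zero. Hence $z(\sigma)$ is the sum of a boundary and an
element of $E_q$.

We work on a Borel set on which $z=z_1+\cdots+z_r$. For $s\ge0$ and $a\in E_q$,
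let $R_{s,a}$ be the set of all
$(x_1,\ldots,x_r,w_1,\ldots,w_s)\in X_q^r\times X_{q+1}^s$ such that
\[
x_1+\cdots+x_r=\partial(w_1+\cdots+w_s)+a.
\]
This equation holds precisely when the simplices occurring in it can be divided
into groups of equal simplices, with the coefficients in each group adding up to
zero. There are finitely many ways of forming the groups, so $R_{s,a}$ is
compact. Therefore its projection to $X_q^r$ has compact image, and admits a
Borel section over this image. Enumerate the pairs $(s,a)$. Given $\sigma$, take
the first pair for which the image contains $(z_1(\sigma),\ldots,z_r(\sigma))$.
The section provides $w_1,\ldots,w_s$, and we put $h\sigma=w_1+\cdots+w_s$. Then
$e(\sigma)=a$.
\end{proof}

Write $G=G_n$, and let $\pi:G\to P$ be the natural surjection. We give $G^{n+1}$
its Haar probability measure, and we let $G$ act on it by diagonal left
translation. A function on a subset $\Omega$ of $G^{n+1}$ is
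\emph{independent of $g_i$} if it takes the same value at any two points of
$\Omega$ which differ only in the coordinate $g_i$. If $\Omega$ is a
$G$-invariant Borel set, let $\PP(\Omega)$ be the group of $G$-invariant Borel
functions $\Omega\to P$. It contains the functions
\[
\gamma_k(g_0,\ldots,g_n)=\pi(g_{k-1}^{-1}g_k),\qquad 1\le k\le n.
\]

\begin{lem}
\label{formula}
There is a $G$-invariant Borel set $\Omega\subseteq G^{n+1}$ of positive measure
such that an identity
\begin{equation}
\label{identity}
[\gamma_1|\cdots|\gamma_n]=\partial b+c_0+\cdots+c_n
\end{equation}
holds in the bar complex $C_*(\PP(\Omega))$, where all the functions occurring in
the chain $c_i$ are independent of $g_i$.
\end{lem}

\begin{proof}
Let $\sigma\in X_n$ be the class of $(g_0,\ldots,g_n)$. By Lemma \ref{borel},
\[
\sigma=\partial h\sigma+\sum_{i=0}^n(-1)^ih(d_i\sigma)+e(\sigma).
\]
There is a countable Borel partition of $X_n$, on each member of which
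$e(\sigma)$ is constant, $h\sigma$ is a fixed finite sum of Borel functions of
$\sigma$, and each $h(d_i\sigma)$ is a fixed finite sum of Borel functions of
$d_i\sigma$. Note that $d_i\sigma$ is independent of $g_i$.

Now apply the chain map $C_*\to C_*(P)$ induced by $G_\bullet\to P$. On each
member of the partition we obtain a pointwise identity of the form
\eqref{identity}, in which the constant chain has been included in $c_0$. It
involves finitely many Borel functions with values in $P^n$. Refine the partition
so that, on each member, any two of these functions agree everywhere or nowhere.
Then the pointwise identity is an identity between formal sums of functions. Some
member of the partition has a preimage of positive measure in $G^{n+1}$, and we
take $\Omega$ to be this preimage.
\end{proof}

A \emph{path} in a subset of $G^{n+1}$ is a finite sequence of its points in
which consecutive points differ in exactly one coordinate. A step which changes
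$g_i$ has \emph{type $i$}. The next lemma rests on the inequality underlying the
box norms of Gowers \cite{gowers}.

\begin{lem}
\label{paths}
Let $K$ be an open normal subgroup of $G$, and let $\Omega'\subseteq G^{n+1}$ be
a $K$-invariant Borel set of measure $\varepsilon>0$. Then there are a point
$\omega\in\Omega'$ and an abstract subgroup $H\le K$ of index at most
$\varepsilon^{-2^{n+1}}$ such that, for every $g\in H$, there is a path in
$\Omega'$ from $\omega$ to $g\omega$.
\end{lem}

\begin{proof}
Two points $\omega,\omega'\in G^{n+1}$ span a box, whose $2^{n+1}$ vertices are
obtained by taking each coordinate from either $\omega$ or $\omega'$. Applying
the Cauchy--Schwarz inequality once in each coordinate, we see that the pairs
$(\omega,\omega')$ for which all the vertices lie in $\Omega'$ form a set of
measure at least $\varepsilon^{2^{n+1}}$. The two points of such a pair are
joined by a path in $\Omega'$. By Fubini's theorem, the path component of some
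$\omega\in\Omega'$ contains a Borel set $B$ of measure at least
$\varepsilon^{2^{n+1}}$.

The group $K$ permutes the path components of $\Omega'$. Let $H$ be the
stabiliser of the component of $\omega$. Translates of $B$ by elements of
different left cosets of $H$ are disjoint, and this bounds the index.
\end{proof}

By a \emph{section} of $P$ we mean an elementary abelian quotient $V=U/N$, where
$N\le U$ are open normal subgroups of $P$. We write $V$ additively, and regard it
as a $P/U$-module by conjugation. The following is the main step of the paper.

\begin{thm}
\label{isotropic}
There is a constant $c$ such that every section $V=U/N$ of $P$ has a subspace $W$
of codimension at most $c\,\ell(U)$ for which the natural map
$W^{\otimes n}\to(V^{\otimes n})_P$ is zero.
\end{thm}

\begin{proof}
Fix $\Omega$ and the identity \eqref{identity}. Let $\delta$ be the measure of
$\Omega$, and let $L$ be the number of functions that occur as entries in
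$[\gamma_1|\cdots|\gamma_n]$, in $b$ or in some $c_i$. Neither $\delta$ nor $L$
depends on the section.

Put $Q=P/U$, $m=|Q|$ and $K=\pi^{-1}(U)$. There is a $G$-invariant Borel subset
of $\Omega$, of measure at least $\delta m^{-L}$, on which each of the $L$
functions is constant modulo $U$. Let $\Omega'$ be the set of its points with
$g_0\in K$. Then $\Omega'$ is $K$-invariant and has measure at least
$\delta m^{-L-1}$. Take $\omega$ and $H$ as in Lemma \ref{paths}, and let $W$ be
the image of $H$ under the surjection $K\to V$. Its codimension is at most
\[
2^{n+1}\big((L+1)\log_pm-\log_p\delta\big),
\]
which is a bound of the required form.

We first turn \eqref{identity} into a relation between tensors. Denote images in
$Q$ by a bar. Choose a transversal $s:Q\to P$ with $s(1)=1$, and define
$x:P\to V$ by $x(g)=g\,s(\bar g)^{-1}N$. Then
\[
x(gg')=x(g)+\bar g\,x(g')+a(\bar g,\bar g'),
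\]
where $a:Q\times Q\to V$ is the factor set of $s$. In particular,
$x(ug)=uN+x(g)$ for $u\in U$.

Let $\mathcal R$ be the group of $K$-invariant functions $f:\Omega'\to P$ which
are constant modulo $U$, and write $\bar f\in Q$ for the constant value. By
restriction, \eqref{identity} holds in $C_*(\mathcal R)$. Let $M$ be the
$Q$-module of $K$-invariant functions $\Omega'\to V$, modulo the constant
functions. Let $M_i\le M$ be the submodule of the functions independent of $g_i$.
Since $a(\bar f,\bar f')$ is a constant, the map $\xi:\mathcal R\to M$ given by
$\xi(f)=x\circ f$ satisfies
\[
\xi(ff')=\xi(f)+\bar f\,\xi(f').
\]
Thus $\xi$ is a $1$-cocycle, and its $n$-th cup power
\[
\Xi[f_1|\cdots|f_n]=\xi(f_1)\otimes\bar f_1\xi(f_2)\otimes\cdots\otimes
\bar f_1\cdots\bar f_{n-1}\xi(f_n)
\]
is an $n$-cocycle with values in $M^{\otimes n}$. After projection to
$(M^{\otimes n})_Q$ it has trivial coefficients, so it vanishes on $\partial b$.
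Also, $\Xi(c_i)\in M_i^{\otimes n}$.

Let us evaluate $\Xi$ on the left side of \eqref{identity}. Since $\pi g_0\in U$
on $\Omega'$, the class $\xi(\gamma_1\cdots\gamma_k)$ is represented by the
function $x(\pi g_k)-x(\pi g_0)$. Hence
$\Xi[\gamma_1|\cdots|\gamma_n]=z_1\otimes\cdots\otimes z_n$, where
\[
z_k=\xi(\gamma_1\cdots\gamma_k)-\xi(\gamma_1\cdots\gamma_{k-1})
=x(\pi g_k)-x(\pi g_{k-1}).
\]
We conclude that
\begin{equation}
\label{relation}
z_1\otimes\cdots\otimes z_n\in\sum_{i=0}^nM_i^{\otimes n}
+\sum_{g\in Q}(g-1)M^{\otimes n}.
\end{equation}

Next we construct the partial derivatives. For each $v\in W$, choose $g\in H$
with image $v$, and a path $\omega=\omega_0,\ldots,\omega_r=g\omega$ in
$\Omega'$. For $0\le i\le n$, define a $Q$-linear map $\lambda_i^v:M\to V$ by
\[
\lambda_i^v(y)=\sum_j\big(y(\omega_j)-y(\omega_{j-1})\big),
\]
where the sum is over the steps of type $i$. These maps have three properties:
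\begin{enumerate}
\item[(P1)]
$\lambda_i^v$ vanishes on $M_i$.
\item[(P2)]
$\lambda_0^v+\cdots+\lambda_n^v=0$.
\item[(P3)]
$\lambda_i^v(z_k)$ equals $v$ if $i=k$, equals $-v$ if $i=k-1$, and is zero
otherwise.
\end{enumerate}
The first is clear. The second holds because the sum over all the steps is
$y(g\omega)-y(\omega)=0$. For the third, observe that $x(\pi g_k)$ changes only at
steps of type $k$, and that its total change along the path is $v$.

Finally, let $v_1,\ldots,v_n\in W$, and define a $Q$-linear map
$\Delta:M^{\otimes n}\to V^{\otimes n}$ by
\[
\Delta(y_1\otimes\cdots\otimes y_n)=\sum_{\tau\in S_n}\sgn(\tau)\,
\lambda^{v_1}_{\tau(1)}(y_1)\otimes\cdots\otimes\lambda^{v_n}_{\tau(n)}(y_n).
\]
Consider the $n\times n$ matrix with entry $\lambda_i^{v_k}(y_k)$ in row $k$ and
column $i$. Like a determinant, the expression above is linear in each column,
and it vanishes when two columns are equal. If all the $y_k$ lie in $M_i$ with
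$i\ge1$, then column $i$ is zero by (P1). If they all lie in $M_0$, then the
columns add up to zero by (P1) and (P2). So $\Delta$ vanishes on
$M_i^{\otimes n}$ for $0\le i\le n$. For $y_k=z_k$, on the other hand, the matrix
is triangular by (P3), and
\[
\Delta(z_1\otimes\cdots\otimes z_n)=v_1\otimes\cdots\otimes v_n.
\]
Applying $\Delta$ to \eqref{relation}, we find that $v_1\otimes\cdots\otimes v_n$
is zero in $(V^{\otimes n})_Q=(V^{\otimes n})_P$.
\end{proof}

The subspace $W$ need not be a submodule. We remedy this by the convexity
argument which Kempf used to construct optimal destabilising flags \cite{kempf};
compare also the $G$-stable rank of Derksen \cite{derksen}.

\begin{lem}
\label{kempf}
Let $V$ be a finite $\F_pP$-module, and let $W$ be a subspace of codimension $w$
such that $W^{\otimes n}\to(V^{\otimes n})_P$ is zero. Then some submodule of
codimension at most $n^2w$ has the same property.
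\end{lem}

\begin{proof}
A \emph{weight} is a function $\nu:V\to\R_{\ge0}$ such that $\nu(0)=0$ and
$\nu(u+v)\le\max\{\nu(u),\nu(v)\}$. Its sublevel sets form a chain of subspaces.
A basis is \emph{adapted} to $\nu$ if each of these subspaces is spanned by part
of the basis. The number $|\nu|=\sum\nu(v)^2$, where $v$ runs over an adapted
basis, does not depend on the basis. Any two weights have a common adapted basis,
because any two flags have one.

Call $\nu$ \emph{admissible} if $\nu(v_1)+\cdots+\nu(v_n)\ge1$ whenever
$v_1\otimes\cdots\otimes v_n$ is non-zero in $(V^{\otimes n})_P$. By
multilinearity, it is enough to check this on an adapted basis. So the admissible
weights to which a given basis is adapted form a closed convex subset of
$\R^{\dim V}$, on which $|\nu|$ is the square of the Euclidean norm. Since there
are finitely many bases, some admissible weight $\nu$ minimises $|\nu|$. By
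strict convexity in a common adapted basis, this weight is unique. Hence it is
invariant under $P$.

The weight which is $0$ on $W$ and $1$ elsewhere is admissible, so $|\nu|\le w$.
Therefore the submodule $\{v\in V\mid\nu(v)<1/n\}$ has codimension at most
$n^2w$. It has the required property because $\nu$ is admissible.
\end{proof}

\begin{thm}
\label{main}
If $P$ satisfies \cond{n}, then there is a constant $C$ such that every section
$V=U/N$ of $P$ satisfies
\[
\dim(V^{\otimes n})_P\le C\,\ell(U)^n
\qquad\text{and}\qquad
\dim V\le C\,|P:U|^{1/n}\,\ell(U).
\]
\end{thm}

\begin{proof}
A submodule of a section is again a section. We apply Theorem \ref{isotropic} and
Lemma \ref{kempf} in the degrees $n,n-1,\ldots,1$ in turn. This gives submodules
$V=V_n\ge V_{n-1}\ge\cdots\ge V_0$, say $V_j=U_j/N$, such that the map
\[
V_{j-1}^{\otimes j}\longrightarrow(V_j^{\otimes j})_P
\]
is zero and $\ell(U_{j-1})=\ell(U_j)+\dim(V_j/V_{j-1})$ is at most a constant
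multiple of $\ell(U_j)$. Hence $w=1+\dim(V/V_0)$ is at most a constant multiple
of $\ell(U)$.

We claim that, for $0\le j\le n$ and for all submodules $Z_1,\ldots,Z_j$ of $V$
which contain $V_j$,
\[
\dim(Z_1\otimes\cdots\otimes Z_j)_P\le j!\,w^j.
\]
This is trivial for $j=0$. For $j\ge1$, the submodule $V_{j-1}^{\otimes j}$ has
zero image in the coinvariants. The quotient by this submodule has a filtration
with the $j$ factors
\[
V_{j-1}^{\otimes(k-1)}\otimes(Z_k/V_{j-1})\otimes Z_{k+1}\otimes\cdots\otimes Z_j,
\qquad 1\le k\le j.
\]
Since $P$ is a pro-$p$ group, $Z_k/V_{j-1}$ has a filtration by at most $w$
trivial modules of dimension $1$. We thus obtain a filtration with at most $jw$
factors, each of which is a tensor product of $j-1$ submodules containing
$V_{j-1}$. The claim follows by induction, as taking coinvariants is right exact.

The case $j=n$ gives the first inequality. By Nakayama's lemma, $V^{\otimes n}$
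is generated over $\F_p[P/U]$ by $\dim(V^{\otimes n})_P$ elements. Therefore
$(\dim V)^n\le|P:U|\,n!\,w^n$, which gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{sources}, we may apply Theorem \ref{main} to $V=U/\Phi(U)$. The
optimality of the exponent is proved in Theorem \ref{sharp} below.
\end{proof}

\section{Proof of Theorem B: analytic quotients and soluble groups}
\label{secB}

If an analytic quotient has an infinitely generated kernel, then $d(U)$ grows
like a positive power of the index along the preimages of its open subgroups.
Together with Theorem \ref{main}, this gives the following result.

\begin{thm}
\label{kernel}
Suppose that $P$ satisfies \cond{k+1}. If $K$ is a closed normal subgroup such
that $A=P/K$ is $p$-adic analytic of dimension $k$, then $K$ is finitely
generated.
\end{thm}

\begin{proof}
Let $A_0$ be an open normal uniform subgroup of $A$. Put $A_i=A_0^{p^i}$, and let
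$U_i$ be the preimage of $A_i$ in $P$. Then $|P:U_i|=|P:U_0|\,p^{ki}$. Moreover,
$A_i$ is uniform of dimension $k$, so it has a presentation with $\binom k2$
relations \cite[Chapter 4]{ddms}. Thus $\dim\hc{2}(A_i)\le\binom k2$.

Suppose that the profinite $A$-module $M=K/\Phi(K)$ is infinite. Let $J$ be the
augmentation ideal of $\F_p[[A]]$, and let $M_j$ be the closure of $J^jM$. By
Nakayama's lemma, $M_{j+1}\ne M_j$ unless $M_j=0$. Hence $\dim(M/M_j)\ge j$ for
all $j$. Since $a^{p^i}-1=(a-1)^{p^i}$ for $a\in A$, the group $A_i$ acts
trivially on $M/M_{p^i}$. So the continuous coinvariants $M_{A_i}$ have dimension
at least $p^i$. The exact sequence
\[
\hc{2}(A_i)\longrightarrow M_{A_i}\longrightarrow\hc{1}(U_i)
\]
now shows that $d(U_i)\ge p^i-\binom k2$. But Theorem \ref{main} gives
$d(U_i)=O(i\,p^{ki/(k+1)})$ as $i\to\infty$, which is a contradiction.
\end{proof}

\begin{thm}
\label{soluble}
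If $P$ satisfies \cond{n} for all $n$, then every virtually soluble continuous
quotient of $P$ has finite rank.
\end{thm}

\begin{proof}
Such a quotient is an image of $P/U^{(j)}$, where $U$ is an open normal subgroup
and $U^{(j)}$ is a term of its closed derived series. We show by induction on $j$
that $P/U^{(j)}$ has finite rank. For $j=0$ it is finite. If it has finite rank,
then it is $p$-adic analytic, so $U^{(j)}$ is finitely generated by Theorem
\ref{kernel}. The abelian group $U^{(j)}/U^{(j+1)}$ then has finite rank, and so
does $P/U^{(j+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Parts (i) and (ii) follow from Lemma \ref{sources} and the last two theorems. A
virtually soluble pro-$p$ group of finite rank is poly-$\Z_p$ by finite, so (ii)
gives one implication in (iii). The other one is Mislin's theorem
\cite[Theorem 2.10]{fkrs}.
\end{proof}

\section{Proof of Theorems C and D: criteria for analyticity}
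\label{secC}

Let $P$ be a finitely generated pro-$p$ group. Its dimension subgroups
$D_k=P\cap(1+I^k)$ satisfy $[D_i,D_j]\le D_{i+j}$ and $D_i^p\le D_{pi}$. If
$a_i=\dim(D_i/D_{i+1})$, then the formula of Jennings \cite[Chapter 12]{ddms}
states that
\begin{equation}
\label{jennings}
H(t)=\prod_{i\ge1}\big(1+t^i+\cdots+t^{(p-1)i}\big)^{a_i}.
\end{equation}
The sections $D_k/D_{2k}$ may be far too small to contradict the second
inequality in Theorem \ref{main}. We use the first inequality instead, and we
count dimensions with weights.

\begin{thm}
\label{pole}
Suppose that $H(t)$ has radius of convergence $\rho<1$, and that
$H(t)=O((\rho-t)^{-e})$ as $t$ increases to $\rho$. Then $P$ does not satisfy
\cond{n} for any $n>e$.
\end{thm}

\begin{proof}
Assume that $P$ satisfies \cond{n} with $n>e$. Below, $C_1,C_2,C_3$ denote
constants which depend only on $P$ and $n$.

For $k\ge2$, consider the section $V=D_k/D_{2k}$, filtered by the subgroups
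$D_i/D_{2k}$. Give $T=V^{\otimes n}$ the tensor product filtration
$T=T_{nk}\ge T_{nk+1}\ge\cdots$. Then $IT_s\le T_{s+1}$ and
\[
\sum_s\dim(T_s/T_{s+1})\,t^s=\Big(\sum_{i=k}^{2k-1}a_it^i\Big)^n.
\]
The module $T$ is generated by $\dim T_P$ elements, so
\[
\dim(T/T_{nk+j})\le\dim T_P\cdot\dim(\F_p[[P]]/I^j)
\]
for all $j\ge1$. Let $0<t<\rho$. We multiply this inequality by $(1-t)t^{j-1}$,
sum over $j$, and bound $\dim T_P$ by Theorem \ref{main}. Since
$\ell(D_k)\le2(a_1+\cdots+a_{k-1})$, the result is
\[
\sum_{i=k}^{2k-1}a_it^i\le C_1\,H(t)^{1/n}\,t^k\sum_{i=1}^{k-1}a_i.
\]
Now take $t=\rho(1-1/k)$, and put $b_i=a_i\rho^i$. As $H(t)=O(k^e)$ and
$(1-1/k)^{2k}\ge1/16$, we obtain
\[
\sum_{i=k}^{2k-1}b_i\le C_2\,k^{e/n}\sum_{i=1}^{k-1}b_i\,\rho^{k-i}.
\]
Divide by $k$ and sum over $2\le k\le r$. On the left, each $b_i$ with
$2\le i\le r$ receives the coefficient $\sum_{i/2<k\le i}1/k\ge1/2$. Hence
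\[
\sum_{i=2}^rb_i\le C_3\sum_{i=1}^r i^{e/n-1}\,b_i
\]
for all $r$. Since $i^{e/n-1}$ tends to zero, the series $\sum b_i$ converges. By
\eqref{jennings}, $H(t)$ is then bounded on $[0,\rho)$. However, the coefficients
of $H(t)$ are submultiplicative, so the $k$-th coefficient is at least
$\rho^{-k}$ by Fekete's lemma. This is a contradiction.
\end{proof}

For groups of finite cohomological dimension we use a theorem due to Carlsson
\cite{carlsson} for $p=2$, and to Allday, Baumgartner and Puppe for odd $p$; see
\cite[Theorem 3]{abim} for a uniform proof. It states that if $E$ is an
elementary abelian $p$-group of rank $d$, and a bounded complex of finitely
generated free $\F_pE$-modules is not exact, then the Loewy lengths of its
homology modules add up to at least $d+1$.

\begin{lem}
\label{loewy}
Let $U$ be a pro-$p$ group of cohomological dimension at most $s$, all of whose
continuous cohomology groups are finite. Then, for some $q\le s$,
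\[
(p-1)\log_2\dim\Hc{q}(\Phi(U))\ge\frac{d(U)}{s+1}-1.
\]
\end{lem}

\begin{proof}
Put $d=d(U)$ and $E=U/\Phi(U)$, so that
$\F_pE\cong\F_p[x_1,\ldots,x_d]/(x_1^p,\ldots,x_d^p)$. The minimal resolution of
$\F_p$ over $\F_p[[U]]$ has length at most $s$ and consists of finitely generated
free modules. Tensoring it with $\F_pE$ gives a complex whose homology is
$\hc{*}(\Phi(U))$. By the theorem just quoted, some $\hc{q}(\Phi(U))$ has a cyclic
submodule of Loewy length $l>d/(s+1)$.

This submodule is a quotient of $\F_pE$ by an ideal. Passing to the associated
graded ring and then to an initial ideal, we obtain a quotient of $\F_pE$ by a
monomial ideal, with the same dimension and the same Loewy length. It contains a
non-zero monomial of degree $l-1$, which involves at least $(l-1)/(p-1)$
variables. The divisors of this monomial are linearly independent, so the
dimension is at least $2^{(l-1)/(p-1)}$.
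\end{proof}

\begin{proof}[Proof of Theorem C]
We only use the fact that $P$ satisfies \cond{n} for all $n$.

(i) If $H(t)$ is rational, then its radius of convergence is at least $1$, by
Theorem \ref{pole}. Hence $H(1-1/k)$ is bounded by a polynomial in $k$. If all
the $a_i$ were non-zero, then \eqref{jennings} would give $H(1-1/k)\ge(5/4)^k$
for $k\ge2$. So $D_i=D_{i+1}$ for some $i$. By a theorem of Lazard
\cite[Theorem 11.4]{ddms}, this implies that $P$ has finite rank.

(ii) Suppose that $P$ is not analytic. Then $d(U)$ is unbounded as $U$ runs over
the open normal subgroups \cite[Theorems 3.10 and 3.13]{ddms}. By Lemma
\ref{loewy} and the hypothesis on $\Hc{q}(\Phi(U))$, there is $\eta>0$ such that
\[
d(\Phi(U))\ge p^{\eta\,d(U)}\ge2\,d(U)
\]
for every open normal subgroup $U$ with $d(U)$ sufficiently large. Choose such a
subgroup $U_0$, and put $U_{i+1}=\Phi(U_i)$. Then
\[
\log_p|U_0:U_{i+1}|=d(U_0)+\cdots+d(U_i)\le2\,d(U_i).
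\]
Therefore $d(U_{i+1})\ge|U_0:U_{i+1}|^{\eta/2}$ for all $i$. This contradicts
Theorem \ref{main} for $n>2/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $P$ be the pro-$p$ completion of $\pi_1(Y)$. By Lemma \ref{sources}, it
satisfies \cond{n} for all $n$. If $U$ is the closure of the image of $\pi_1(Y')$
in $P$, then $|P:U|=m$ and $H_1(Y',\F_p)\cong U/\Phi(U)$. So the first assertion
follows from Theorem \ref{main}. The others follow from Theorems \ref{kernel} and
\ref{soluble} and from the proof of Theorem C.
\end{proof}

\section{Sharpness of Theorems A and B: metabelian examples}
\label{examples}

Fix $n\ge1$, and put $R=\F_p[t]$ and $M=\F_p[[t]]$. Choose distinct irreducible
polynomials $f_1,\ldots,f_n\in R$ with constant term $1$. Let $A=\Z_p^n$ act on
$M$, with the $i$-th basis element acting as multiplication by $f_i$, and let
$P=M\rtimes A$. Groups of this kind are familiar from the work of King
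\cite{king} and Kochloukova \cite{koch} on metabelian pro-$p$ groups of type
$\mathrm{FP}_n$.

\begin{thm}
\label{sharp}
For the group $P$ just defined:
\begin{enumerate}
\item
$\varphi^q$ is an isomorphism for $q\le n$.
\item
There are open normal subgroups $U$ of arbitrarily large index such that
$d(U)\ge|P:U|^{1/n}$.
\item
$\hd{n+1}(P)$ is uncountable.
\end{enumerate}
\end{thm}

\begin{proof}
(i) For an $\F_p$-vector space $E$, the group $H_j(E)$ is naturally isomorphic to
$\Gamma^jE$ if $p=2$, and to $\bigoplus_{a+2b=j}\Lambda^aE\otimes\Gamma^bE$ if
$p$ is odd. Here $\Gamma$ and $\Lambda$ denote the symmetric and the
antisymmetric tensors. Let $j\le n$, and let $F(E)\le E^{\otimes s}$ be one of
these summands, so that $s\le n$.

Let $S$ be the ring of symmetric polynomials in $t_1,\ldots,t_s$, and let $\mm$
be its maximal graded ideal. If $E$ is an $R$-module, then $F(E)$ is an
$S$-module, on which the map induced by $f\in R$ is multiplication by
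$N(f)=f(t_1)\cdots f(t_s)$. The $S$-module $F(R)$ is finitely generated. Its
$\mm$-adic completion $\widehat F=\varprojlim F(R/t^kR)$ is the summand of
$\hc{j}(M)$ that corresponds to the summand $F(M)$ of $\hd{j}(M)$.

Let $J$ be the ideal of $S$ generated by the elements $N(f_i)-1$. We claim that
$S/J$ is finite. Otherwise the equations $N(f_i)=1$ hold on an affine curve in
$\overline\F_p^{\,s}$. At some place of this curve, one of the coordinates $t_k$
has a pole. For each $i$, the equation $N(f_i)=1$ then forces another coordinate
to take a root of $f_i$ as its value at that place. No two of the $f_i$ have a
common root, so $s\ge n+1$. This contradiction proves the claim.

For an $S$-module $Z$, write $\mathcal K(Z)$ for its Koszul homology with respect
to the elements $N(f_i)-1$. It is a module over $S/J$, so it is the direct sum of
its localisations at finitely many maximal ideals. Every maximal ideal other than
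$\mm$ contains $N(f)$ for some $f\in R$ with constant term $1$, and such elements
act invertibly on $F(M)$ and on $\widehat F$. So only $\mm$ contributes for these
two modules. By the flatness of completion,
$\mathcal K(\widehat F)\cong\mathcal K(F(R))_\mm$, which is finite.

The module $F(M)/F(R)$ has a finite filtration with factors
$Z=F'(R)\otimes F''(M/R)$, where $F'$ and $F''$ are functors of the same kind as
$F$, and $F''$ has degree $r>0$. The action of $S$ on $Z$ extends to the ring of
polynomials which are symmetric in the first $s-r$ variables and in the last $r$
variables. This ring is finite over $S$, and it has only one maximal ideal above
$\mm$. That ideal contains the product of the last $r$ variables, which acts
invertibly on $Z$ because $t$ acts invertibly on $M/R$. Hence
$\mathcal K(Z)_\mm=0$. It follows that $\mathcal K(F(R))_\mm\cong\mathcal K(F(M))$,
and so
\[
H_*(\Z^n,F(M))=\mathcal K(F(M))\longrightarrow
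\mathcal K(\widehat F)=\hc{*}(A,\widehat F)
\]
is an isomorphism of finite groups.

The group $A/\Z^n$ is divisible and has no $p$-torsion. Therefore it acts
trivially on any finite group, and its mod $p$ homology vanishes in positive
degrees. Thus $H_*(\Z^n,F(M))\cong\hd{*}(A,F(M))$. Now compare the discrete and
continuous Lyndon--Hochschild--Serre spectral sequences of $P=M\rtimes A$. We
have shown that their terms $E^2_{i,j}$ are finite and isomorphic for $j\le n$.
By induction on the page, the map between them remains bijective for $i+j\le n$,
and surjective for $i+j=n+1$ and $j\le n$. So $\hd{q}(P)\to\hc{q}(P)$ is an
isomorphism of finite groups for $q\le n$. Its dual is $\varphi^q$
\cite[Lemma 2.3]{fkrs}.

(ii) The subgroup $U=M\rtimes p^iA$ has index $p^{ni}$, and $p^iA$ acts trivially
on $M/t^{p^i}M$. Hence $d(U)\ge p^i$.

(iii) By (ii) and Theorem \ref{main}, $P$ does not satisfy \cond{n+1}. Since
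$\hd{q}(P)$ is finite for $q\le n$, the result follows from Lemma \ref{sources}.
\end{proof}

Parts (i) and (ii) show that the exponent in Theorem A is optimal. Since $P/M$ is
analytic of dimension $n$ and $M$ is not finitely generated, part (i) also shows
that $k+1$ cannot be replaced by $k$ in Theorem B (i).

\end{document}
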